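\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\jcb}{\mathrm{jcb}}
\newcommand{\cl}{\mathrm{c}}
\newcommand{\qu}{\mathrm{q}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem*{mth}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Multilinear forms on the operator Hilbert space and upper bounds for multipartite Bell violations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the jointly completely bounded norm of an arbitrary multilinear form on Pisier's operator Hilbert space $OH$. We deduce that three-player XOR games with $n$ questions have quantum-to-classical ratio $o(\sqrt n)$, so the upper bound of Bri\"et and Vidick is not tight. For $m$-player games with independent questions we prove that the entangled bias is at most $\pi^{m/4}$ times the square root of the classical bias. The previously known exponent was $2^{-m}$, and no exponent larger than $1/2$ is valid for all $m$.
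\end{abstract}

\section{Introduction}\label{intro}
A \emph{tensor} of order $m\geq2$ is a function $T\colon X_1\times\cdots\times X_m\to\CC$, where the $X_j$ are finite sets. Given families of matrices $A^j=(A^j_x)_{x\in X_j}$, put
\[ T(A^1,\ldots,A^m):=\sum_{x_1,\ldots,x_m}T(x_1,\ldots,x_m)\,A^1_{x_1}\otimes\cdots\otimes A^m_{x_m}. \]
For matrices of size one this is the multilinear form with coefficients $T$. Inequalities of Grothendieck type compare what can be attained with matrices to what can be attained with scalars. We consider two normalizations.

In the first, $T$ is real and all the $A^j_x$ are contractions. Write $\|T\|_\qu$ for the supremum of the operator norm of $T(A^1,\ldots,A^m)$, and $\|T\|_\cl$ for its maximum over scalars $\pm1$. If $\sum|T(x)|=1$, then $T$ is called an $m$-player \emph{XOR game}, the elements of $X_j$ are the \emph{questions} to the $j$-th player, and $\|T\|_\qu$ and $\|T\|_\cl$ are the \emph{entangled} and the \emph{classical bias}. (One may require the contractions to be self-adjoint, by the usual $2\times2$ dilation.) The game is \emph{free} if $|T|$ is a product distribution.

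In the second, each family lies in the unit ball of the norm
\[ \|A\|_\oh:=\Big\|\sum_xA_x\otimes\overline{A_x}\Big\|^{1/2}, \]
which defines the operator Hilbert space $OH$; see \cite{Pi96}. The supremum of the norm of $T(A^1,\ldots,A^m)$ is now the \emph{jointly completely bounded norm} $\|T\|_\jcb$ of $T$ on $OH\times\cdots\times OH$. The scalar counterpart is the \emph{injective norm} $\eps(T)$, the maximum of $|T(u_1,\ldots,u_m)|$ over complex vectors of Euclidean norm one.

For $m=2$ both situations are well understood. We have $\|T\|_\jcb=\eps(T)$ by \cite{Pi96}, and $\|T\|_\qu\leq K_G\|T\|_\cl$ by the theorems of Grothendieck and Tsirelson; see \cite{Pi12}. For $m\geq3$ the state of knowledge is as follows. P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge \cite{PG} showed that $\|T\|_\qu/\|T\|_\cl$ is unbounded. Bri\"et and Vidick \cite{BV} constructed three-player games with $n$ questions per player whose ratio is at least $n^{1/4}$ up to logarithmic factors, and proved that the ratio is always $O(\sqrt n)$. Whether this upper bound can be reached was left open there and in \cite{Pi12b}. For free games, Bannink, Bri\"et, Buhrman, Labib and Lee \cite{BBBLL} obtained $\|T\|_\qu\leq\|T\|_\cl^{1/2^m}$, regardless of the number of questions. We know of no earlier formula for $\|T\|_\jcb$.

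Here we determine $\|T\|_\jcb$ for all $m$, find the best exponent that is valid for free games with any number of players, and show that the order $\sqrt n$ cannot be reached. Below, $T\otimes\overline T$ is regarded as a tensor of order $m$ on the sets $X_j\times X_j$. For a tensor $T$ of order three, $T_z$ is the matrix $T(\cdot,\cdot,z)$.

\begin{mth}\leavevmode
\begin{enumerate}[{\rm a)}]
\item For every complex tensor $T$,
\[ \|T\|_\jcb=\sqrt{\eps(T\otimes\overline T)}. \]
\item For every free $m$-player XOR game $T$,
\[ \|T\|_\qu\leq\pi^{m/4}\,\|T\|_\cl^{1/2}. \]
If $\theta>1/2$ and $m$ is large enough, no inequality $\|T\|_\qu\leq C_m\|T\|_\cl^{\theta}$ holds for all such games.
\item There is an absolute constant $C$ such that every real tensor $T$ on $X\times Y\times Z$ with $|Z|=n\geq2$ satisfies
\[ \|T\|_\qu\leq C\,\frac{\sqrt n}{(\log n)^{1/3}}\,\|T\|_\cl
\qquad\text{and}\qquad
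\|T\|_\qu\leq6\,n^{1/4}\,\|T\|_\cl^{3/4}\Big(\sum_{z\in Z}\|T_z\|_\cl\Big)^{1/4}. \]
\end{enumerate}
\end{mth}

Since $\sum_z\|T_z\|_\cl\leq1$ for a game, part c) has the following consequence.

\begin{corollary}
If one of the players of a three-player XOR game $T$ has $n\geq2$ questions, then
\[ \frac{\|T\|_\qu}{\|T\|_\cl}\leq\min\left\{\frac{C\sqrt n}{(\log n)^{1/3}},\ 11\left(\frac{n}{\|T\|_\qu}\right)^{1/3}\right\}. \]
In particular, the ratio is $O(n^{1/3})$ for games whose entangled bias is bounded away from zero.
\end{corollary}

We stress that the exact growth of the largest three-player ratio is not determined here. For unrestricted games the gain over $\sqrt n$ is only logarithmic.

The principal external ingredient is a recent multiplicativity theorem of Guo, Yao and Zhou \cite{GYZ}, which concerns unentangled parties. Section~\ref{pre1} recalls it, together with some classical inequalities, and Section~\ref{pre2} gives a trace formula that passes from matrices to scalars. The three parts of the Main Theorem are proved in Section~\ref{proof}.

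\section{Preliminaries}
\subsection{Injective norms and Grothendieck's inequalities}\label{pre1}
The symbols $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ denote entrywise norms of vectors, matrices and tensors, while $\|\cdot\|$ is the operator norm. Inner products are conjugate-linear in the first variable. Rectangular matrices are padded with zeros when needed. A probability vector $\mu$ is also regarded as a diagonal matrix. Tensor powers $T^{\otimes r}$ are tensors of order $m$ on the sets $X_j^r$. Put
\[ \gamma(T):=\sqrt{\eps(T\otimes\overline T)}. \]
The next statement is the case of rank-one operators in \cite[Theorem 1]{GYZ}. As reported in that paper, it was found independently by Nilsson.

\begin{theorem}[\cite{GYZ}]\label{gyz}
For every tensor $T$ of any order $m\geq2$ and every $r\geq1$,
\[ \eps\big((T\otimes\overline T)^{\otimes r}\big)=\gamma(T)^{2r}. \]
\end{theorem}

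We need two elementary properties of $\gamma$, which also go back to \cite{GYZ}.

\begin{lemma}\label{gamma}
We have
\begin{equation}\label{eq gamma}
\gamma(T)^2=\max\langle T,(K_1\otimes\cdots\otimes K_m)T\rangle,
\end{equation}
where the $K_j$ range over the positive semidefinite matrices with $\|K_j\|_2=1$. Moreover, $\gamma(T)^2\leq\eps(T)\|T\|_2$.
\end{lemma}
\begin{proof}
By definition, $\gamma(T)^2$ is the maximum of $|\langle T,KT\rangle|$, where $K=\bigotimes K_j$ and the $K_j$ are arbitrary matrices with $\|K_j\|_2=1$. Polar decomposition and the Cauchy--Schwarz inequality give
\[ |\langle T,KT\rangle|^2\leq\langle T,|K|T\rangle\langle T,|K^*|T\rangle. \]
As $|K|=\bigotimes|K_j|$, and likewise for $K^*$, we obtain \eqref{eq gamma}. If the $K_j$ are positive semidefinite, then $K^2$ is a convex combination of projections onto product vectors. So $\|KT\|_2\leq\eps(T)$, and the second assertion follows.
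\end{proof}

Write $\|T\|_\CC$ for the maximum of $|T(u_1,\ldots,u_m)|$ over complex vectors with $\|u_j\|_\infty\leq1$. If $\phi$ is uniform on $[0,2\pi]$, then $e^{i\theta}=\frac\pi2\EE\,[e^{i\phi}\,\sgn\cos(\theta-\phi)]$. Using an independent $\phi$ for each variable, we get for real $T$
\begin{equation}\label{complex}
\|T\|_\CC\leq(\pi/2)^m\|T\|_\cl.
\end{equation}
The following multilinear version of the little Grothendieck inequality is standard.

\begin{lemma}\label{little}
If $v_j(x)$, for $x\in X_j$, are complex unit vectors, then
\[ \Big\|\sum_xT(x)\,v_1(x_1)\otimes\cdots\otimes v_m(x_m)\Big\|_2\leq(2/\sqrt\pi)^m\|T\|_\CC. \]
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_m$ be independent standard complex Gaussian vectors, and put $u_j(x):=\langle g_j,v_j(x)\rangle/|\langle g_j,v_j(x)\rangle|$. Then $\EE\,[u_j(x)g_j]=\frac{\sqrt\pi}{2}v_j(x)$. Thus the vector to be estimated equals
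\[ (2/\sqrt\pi)^m\,\EE\,[T(u_1,\ldots,u_m)\,g_1\otimes\cdots\otimes g_m]. \]
The coordinates of $g_1\otimes\cdots\otimes g_m$ are orthonormal random variables, so Bessel's inequality applies.
\end{proof}

Let $K_G<1.783$ be the real Grothendieck constant. We use Grothendieck's theorem in two forms; see \cite{Pi12}. Let $R$ be a real matrix indexed by $X\times Y$. First, for real vectors $u(x)$,
\begin{equation}\label{GT1}
\sum_y\Big\|\sum_xR(x,y)u(x)\Big\|_2\leq K_G\|R\|_\cl\max_x\|u(x)\|_2.
\end{equation}
Second, there are probability vectors $\mu,\nu$ and a matrix $U$ such that
\begin{equation}\label{GT2}
R=\mu^{1/2}U\nu^{1/2},\qquad\|U\|\leq K_G\|R\|_\cl.
\end{equation}
For a complex matrix $R$, let $N(R)$ be the infimum of $\sum_k\|U_k\|$ over all finite decompositions $R=\sum_k\mu_k^{1/2}U_k\nu_k^{1/2}$, with $\mu_k,\nu_k$ probability vectors. Then $N$ is a norm, and $N(R)\leq K_G\|R\|_\cl$ for real $R$. Tensor products of probability vectors are probability vectors, and the operator norm is multiplicative on tensor products. Hence
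\begin{equation}\label{Nprod}
\|R_1\otimes\cdots\otimes R_r\|_\CC\leq N(R_1)\cdots N(R_r).
\end{equation}

\subsection{A trace formula}\label{pre2}
Let $A^j$ be a family of $d_j\times d_j$ matrices, for $1\leq j\leq m$, and put $H:=T(A^1,\ldots,A^m)$. For $r\geq1$, define a vector $w_j$ indexed by $X_j^{2r}$ by
\[ w_j(x_1,x_1',\ldots,x_r,x_r'):=\Tr\big(A^j_{x_1}(A^j_{x_1'})^*\cdots A^j_{x_r}(A^j_{x_r'})^*\big). \]
Expanding $(HH^*)^r$, and using that the trace is multiplicative on tensor products, we find
\begin{equation}\label{trace}
\|H\|^{2r}\leq\Tr\big((HH^*)^r\big)=(T\otimes\overline T)^{\otimes r}(w_1,\ldots,w_m).
\end{equation}
With $E_j:=\sum_xA^j_x\otimes\overline{A^j_x}$, the identity $|\Tr B|^2=\Tr(B\otimes\overline B)$ gives
\begin{equation}\label{wnorm}
\|w_j\|_2^2=\Tr\big((E_jE_j^*)^r\big)\leq d_j^2\,\|A^j\|_\oh^{4r}.
\end{equation}
If the matrices are contractions, then also $\|w_j\|_\infty\leq d_j$. In both bounds the dimension factor does not depend on $r$, so it disappears on taking $2r$-th roots. In particular, every real tensor satisfies
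\begin{equation}\label{regular}
\|T\|_\qu\leq\limsup_{r\to\infty}\|T^{\otimes r}\|_\CC^{1/r}.
\end{equation}

\section{Proof of the Main Theorem}\label{proof}
We prove part a) in Section~\ref{s31}. In Section~\ref{s32} we estimate $\gamma$ in terms of the classical bias and obtain part b). Section~\ref{s33} deals with arbitrary tensors of order three. There part a) is applied with the $r$ copies in \eqref{regular}, rather than the three players, as the variables of the multilinear form.

\subsection{Multilinear forms on $OH$}\label{s31}
\begin{theorem}\label{OH}
For every tensor $T$ we have $\|T\|_\jcb=\gamma(T)$.
\end{theorem}
\begin{proof}
Suppose that $\|A^j\|_\oh\leq1$ for all $j$. By \eqref{trace}, \eqref{wnorm} and Theorem~\ref{gyz},
\[ \|T(A^1,\ldots,A^m)\|^{2r}\leq d_1\cdots d_m\,\gamma(T)^{2r} \]
for every $r$. Hence $\|T\|_\jcb\leq\gamma(T)$.

Conversely, choose $K_1,\ldots,K_m$ attaining the maximum in \eqref{eq gamma}, and let $A^j_x$ be the column matrix $K_j^{1/2}e_x$. The column $\sum_xA^j_x\otimes\overline{A^j_x}$ lists the entries of $K_j$, so $\|A^j\|_\oh=1$. Moreover, $T(A^1,\ldots,A^m)$ is the column $(\bigotimes K_j^{1/2})T$, whose norm is $\gamma(T)$.
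\end{proof}

\subsection{Games with independent questions}\label{s32}
Let $\mu=\mu_1\otimes\cdots\otimes\mu_m$ be a product probability distribution on $X_1\times\cdots\times X_m$ and let $f$ be a complex function on this set. In this subsection, $f\mu$ and $f\sqrt\mu$ denote pointwise products.

\begin{lemma}\label{interp}
We have $\gamma(f\sqrt\mu)^2\leq(2/\sqrt\pi)^m\,\|f\|_\infty\,\|f\mu\|_\CC$.
\end{lemma}
\begin{proof}
We may discard the points of measure zero. Put $S:=f\sqrt\mu$. By \eqref{eq gamma} and continuity, it is enough to bound $\langle S,KS\rangle$ for $K=\bigotimes K_j$, with each $K_j$ positive definite and $\|K_j\|_2=1$.

Put $k_j(x):=\|K_je_x\|_2>0$, so that $\sum_xk_j(x)^2=1$. Let $D_j$ be the diagonal matrix with entries $k_j(x)/\sqrt{\mu_j(x)}$ and let $D:=\bigotimes D_j$. The function
\[ F(\zeta):=\langle S,D^{-\zeta}KD^{\zeta}S\rangle \]
is entire and bounded on the strip $|\mathrm{Re}\,\zeta|\leq1$.

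Suppose that $\mathrm{Re}\,\zeta=1$, and write $F(\zeta)=\langle KD^{-\overline\zeta}S,D^\zeta S\rangle$. The second vector satisfies
\[ \|D^\zeta S\|_2^2=\sum_x|f(x)|^2\prod_jk_j(x_j)^2\leq\|f\|_\infty^2. \]
The first one is
\[ KD^{-\overline\zeta}S=\sum_xf(x)\mu(x)\bigotimes_j\Big(\omega_j(x_j)\frac{K_je_{x_j}}{k_j(x_j)}\Big) \]
for suitable scalars $\omega_j(x_j)$ of modulus one. The factors in brackets are unit vectors, so by Lemma~\ref{little} its norm is at most $(2/\sqrt\pi)^m\|f\mu\|_\CC$.

Thus $|F|$ obeys the asserted bound on the line $\mathrm{Re}\,\zeta=1$. Since $F(-\overline\zeta)=\overline{F(\zeta)}$, it does so on the line $\mathrm{Re}\,\zeta=-1$ too. The three lines theorem gives the same bound for $F(0)=\langle S,KS\rangle$.
\end{proof}

Taking $\mu$ uniform, we obtain for every tensor $a$ of order $r$
\begin{equation}\label{uniform}
\gamma(a)^2\leq(2/\sqrt\pi)^r\,\|a\|_\infty\,\|a\|_\CC.
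\end{equation}

\begin{theorem}\label{free}
If $f$ takes values in $[-1,1]$ and $T=f\mu$, then $\|T\|_\qu\leq\pi^{m/4}\|T\|_\cl^{1/2}$.
\end{theorem}
\begin{proof}
If the $A^j_x$ are contractions, then the family $B^j_x:=\sqrt{\mu_j(x)}A^j_x$ satisfies $\|B^j\|_\oh\leq1$. Also, $T(A^1,\ldots,A^m)=(f\sqrt\mu)(B^1,\ldots,B^m)$. By Theorem~\ref{OH}, Lemma~\ref{interp} and \eqref{complex},
\[ \|T\|_\qu^2\leq\gamma(f\sqrt\mu)^2\leq(2/\sqrt\pi)^m(\pi/2)^m\|T\|_\cl=\pi^{m/2}\|T\|_\cl.\qedhere \]
\end{proof}

To see that the exponent is optimal we use a simplified form of the construction in \cite{BV}.

\begin{lemma}\label{sharp}
Let $m\geq3$ and $\theta>0$. If $\|T\|_\qu\leq C_m\|T\|_\cl^\theta$ for all free $m$-player XOR games, then $\theta\leq m/(2m-4)$.
\end{lemma}
\begin{proof}
We first check that the assumed inequality extends to $T=f\mu$, with $\mu$ uniform and $f$ taking values in $[-1,1]$. Replace every question by $\ell$ copies. To each tuple of copies lying over $x$ assign an independent random sign with mean $f(x)$. This defines a free game $T_\ell$. It has $e^{O(\ell)}$ sign strategies, and the value of each is an average of at least $\ell^m$ independent signs. By Hoeffding's inequality and a union bound, $\|T_\ell\|_\cl\to\|T\|_\cl$ in probability. On the other hand, fix contractions $A^j_x$ and use $A^j_x$ on all the copies of $x$. The resulting operator tends in probability to $T(A^1,\ldots,A^m)$, which proves the extension.

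Now let $d=2^k$ and $X_j=\FF_2^k\times\FF_2^k$. For $(a,b)\in X_j$, let $W_{(a,b)}$ be the signed permutation matrix sending $e_c$ to $(-1)^{b\cdot c}e_{c+a}$, where $c\in\FF_2^k$. Put $\Delta:=d^m$. The $\Delta^2$ matrices $W_x:=\bigotimes_jW_{x_j}$ form an orthogonal basis of the $\Delta\times\Delta$ matrices, and $\|W_x\|_2^2=\Delta$. Choose $g,h\in\{\pm1\}^\Delta$ independently and uniformly, and put $F(x):=g^\top W_xh$.

Two applications of Khintchine's inequality show that, for $p\geq2$, the $L^p$ norm of $g^\top Bh$ is at most $p\|B\|_2$. Consequently, for any family of at most $2^p$ real matrices $B$ with $\|B\|_2\leq\rho$, we have $\EE\max_B|g^\top Bh|\leq2p\rho$. We apply this to two families:
\begin{itemize}
\item the matrices $W_x$, with $p=2mk$ and $\rho=\Delta^{1/2}$;
\item the matrices $\bigotimes_j\big(\sum_{x\in X_j}\pm W_x\big)$, with $p=md^2$ and $\rho=\Delta^{3/2}$.
\end{itemize}
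By Markov's inequality there are $g,h$ such that
\[ \|F\|_\infty\leq\Lambda:=12mk\,\Delta^{1/2}\qquad\text{and}\qquad\|F\|_\cl\leq6md^2\Delta^{3/2}. \]
Put $T:=F/(\Lambda\Delta^2)$. Then $\|T\|_\cl\leq d^{2-m}$. Since $\sum_xF(x)W_x=\Delta\,gh^\top$ has norm $\Delta^2$, we also have $\|T\|_\qu\geq1/\Lambda=d^{-m/2}/(12mk)$. Letting $k\to\infty$ gives $\theta(m-2)\leq m/2$.
\end{proof}

\subsection{Three players with arbitrary questions}\label{s33}
Throughout this subsection $T$ is a real tensor on $X\times Y\times Z$, with $|Z|=n$, normalized so that $\|T\|_\cl=1$. For $w\in\CC^Z$ write $T[w]:=\sum_zw(z)T_z$, and use the same notation for other tensors of order three. Splitting $w$ into real and imaginary parts and applying \eqref{GT2}, we get
\begin{equation}\label{Tw}
N(T[w])\leq2K_G\|w\|_\infty.
\end{equation}
The probability vectors behind \eqref{Tw} depend on $w$. We also need a factorization that is common to all the slices. Put $\kappa:=2\sqrt2K_G$.

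\begin{lemma}\label{factor}
There are probability vectors $\mu$ on $X$ and $\nu$ on $Y$, and real matrices $t_z$, such that
\begin{equation}\label{RC}
T_z=\mu^{1/2}t_z\nu^{1/2},\qquad\Big\|\sum_zt_zt_z^\top\Big\|\leq\kappa^2,\qquad\Big\|\sum_zt_z^\top t_z\Big\|\leq\kappa^2.
\end{equation}
\end{lemma}
\begin{proof}
Take finitely many real functions $u_k$ on $X$ and $v_{k,z}$ on $Y$. Put $u(x):=(u_k(x))_k$ and $v(y):=(v_{k,z}(y))_{k,z}$. Let $\sigma$ be uniform on $\{\pm1\}^Z$. By the Cauchy--Schwarz inequality, Khintchine's inequality in Hilbert space and \eqref{GT1},
\begin{align*}
\sum_{k,z}T_z(u_k,v_{k,z})
&\leq\max_y\|v(y)\|_2\sum_y\Big(\sum_z\Big\|\sum_xT(x,y,z)u(x)\Big\|_2^2\Big)^{1/2}\\
&\leq\sqrt2\,\max_y\|v(y)\|_2\ \EE\sum_y\Big\|\sum_xT[\sigma](x,y)u(x)\Big\|_2\\
&\leq\frac\kappa4\Big(\max_x\|u(x)\|_2^2+\max_y\|v(y)\|_2^2\Big).
\end{align*}
So the affine function
\[ (\mu,\nu)\longmapsto\frac\kappa4\Big(\sum_x\mu(x)\|u(x)\|_2^2+\sum_y\nu(y)\|v(y)\|_2^2\Big)-\sum_{k,z}T_z(u_k,v_{k,z}) \]
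has a non-negative maximum on the compact convex set of pairs of probability vectors. These functions form a convex cone, because families can be rescaled and concatenated. By the minimax theorem, all of them are non-negative at a single pair $(\mu',\nu')$.

Take a family with one index $k$, replace $(u,v)$ by $(\lambda u,v/\lambda)$ and optimize over $\lambda>0$. This yields
\[ \Big|\sum_zT_z(u,v_z)\Big|\leq\frac\kappa2\,\|u\|_{L^2(\mu')}\Big(\sum_z\|v_z\|^2_{L^2(\nu')}\Big)^{1/2}. \]
Exchanging the roles of $X$ and $Y$ gives an analogous inequality for a pair $(\mu'',\nu'')$. Both inequalities hold for $\mu:=(\mu'+\mu'')/2$ and $\nu:=(\nu'+\nu'')/2$ with the constant $\kappa$. In particular, $T(x,y,z)=0$ whenever $\mu(x)\nu(y)=0$. Define $t_z(x,y):=T(x,y,z)/\sqrt{\mu(x)\nu(y)}$, with $0/0=0$. The two inequalities then become the two bounds in \eqref{RC}.
\end{proof}

Let $S$ be a real tensor on $X\times Y\times Z$ and let $r\geq2$. An \emph{$r$-section} of $S$ is a tensor $a$ of order $r$ on $Z\times\cdots\times Z$ of the form
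\[ a(z_1,\ldots,z_r)=(S_{z_1}\otimes\cdots\otimes S_{z_r})(u,v), \]
where $u\colon X^r\to\CC$ and $v\colon Y^r\to\CC$ satisfy $\|u\|_\infty,\|v\|_\infty\leq1$.

\begin{lemma}\label{sections}
Suppose that $S$ has a factorization as in \eqref{RC}. The following properties hold.
\begin{enumerate}[{\rm i)}]
\item Every $r$-section $a$ satisfies $\|a\|_2^2\leq\kappa^r\gamma(a)$.
\item Every $r$-section $a$ satisfies $|a(w_1,\ldots,w_r)|\leq\prod_iN(S[w_i])$ for all $w_i\in\CC^Z$.
\item If $\|a\|_2\leq\eta^r$ for all $r\geq2$ and all $r$-sections $a$, then $\|S\|_\qu\leq\eta\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S_z=\mu^{1/2}t_z\nu^{1/2}$. Since $\sum_zt_z\otimes t_z=\sum_z(t_z\otimes I)(I\otimes t_z)$, we have
\[ \|t\|_\oh^2\leq\Big\|\sum_zt_zt_z^\top\Big\|^{1/2}\Big\|\sum_zt_z^\top t_z\Big\|^{1/2}\leq\kappa^2. \]
The vectors $\tilde u:=(\mu^{1/2})^{\otimes r}u$ and $\tilde v:=(\nu^{1/2})^{\otimes r}v$ have Euclidean norm at most one, and
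\[ \|a\|_2^2=\sum_{z\in Z^r}\overline{a(z)}\ \tilde u^\top(t_{z_1}\otimes\cdots\otimes t_{z_r})\tilde v\leq\|\overline a(t,\ldots,t)\|. \]
Theorem~\ref{OH}, applied to the tensor $\overline a$ of order $r$, bounds this by $\kappa^r\gamma(\overline a)=\kappa^r\gamma(a)$. This proves i).

We have $a(w_1,\ldots,w_r)=(S[w_1]\otimes\cdots\otimes S[w_r])(u,v)$, so ii) follows from \eqref{Nprod}. Finally, $\|S^{\otimes r}\|_\CC$ is the maximum of $\|a\|_1$ over the $r$-sections, and $\|a\|_1\leq n^{r/2}\|a\|_2$. So iii) follows from \eqref{regular}.
\end{proof}

\begin{theorem}\label{slices}
With $M:=\sum_z\|T_z\|_\cl$, we have $\|T\|_\qu\leq6\,(nM)^{1/4}$.
\end{theorem}
\begin{proof}
Put $\tau:=\max_z\|T_z\|_\cl$ and let $a$ be an $r$-section of $T$. By Lemma~\ref{sections} ii), together with \eqref{GT2} and \eqref{Tw},
\[ \|a\|_\infty\leq(K_G\tau)^r,\qquad\|a\|_\CC\leq(2K_G)^r. \]
Lemma~\ref{sections} i) and \eqref{uniform} now give
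\[ \|a\|_2^4\leq\kappa^{2r}\gamma(a)^2\leq\big(32K_G^4\tau/\sqrt\pi\big)^r. \]
Hence, by Lemma~\ref{sections} iii),
\begin{equation}\label{tau}
\|T\|_\qu^4\leq\frac{32K_G^4}{\sqrt\pi}\,n^2\tau.
\end{equation}
Delete the zero slices, and replace each remaining $z$ by $k_z:=\lceil n\|T_z\|_\cl/M\rceil$ copies, each with slice $T_z/k_z$. This changes neither $\|T\|_\cl$ nor $\|T\|_\qu$, since an average of contractions is a contraction. The new tensor has at most $2n$ slices, each of classical norm at most $M/n$. Applying \eqref{tau} to it, we obtain $\|T\|_\qu^4\leq128K_G^4\,nM/\sqrt\pi\leq6^4nM$.
\end{proof}

Since $M\leq n$, Theorem~\ref{slices} contains the bound $O(\sqrt n)$ of \cite{BV}. It gives nothing more when $M$ is of order $n$. To cover that case, we gradually remove the large singular values of the matrices $t_z$. The error is controlled by a logarithmic estimate of the kind used by Kalton and Peck \cite{KP}.

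\begin{theorem}\label{log}
There is an absolute constant $C$ such that $\|T\|_\qu\leq C\sqrt n\,(\log n)^{-1/3}$ for $n\geq2$.
\end{theorem}
\begin{proof}
Fix a factorization \eqref{RC} and singular value decompositions
\[ t_z=\sum_ks_{zk}\,p_{zk}q_{zk}^\top,\qquad s_{zk}>0. \]
For each $z$, both $(p_{zk})_k$ and $(q_{zk})_k$ are real orthonormal systems. By \eqref{RC},
\begin{equation}\label{svd}
\sum_{z,k}s_{zk}^2\,p_{zk}p_{zk}^\top\leq\kappa^2I,\qquad\sum_{z,k}s_{zk}^2\,q_{zk}q_{zk}^\top\leq\kappa^2I.
\end{equation}
Put $L:=\frac18\log n$. Let $\chi\colon[0,\infty)\to[0,1]$ be the continuous function that equals $1$ on $[0,n^{-1/4}]$, vanishes on $[n^{-1/8},\infty)$, and is affine in $\log s$ in between. Then $|\chi(s)-\chi(s')|\leq|\log(s/s')|/L$ for $s,s'>0$. As $|\log u|\leq(u+1/u)/2$ for $u>0$, we get
\begin{equation}\label{KP}
ss'\,|\chi(s)-\chi(s')|\leq\frac{s^2+s'^2}{2L}\qquad\text{for all }s,s'\geq0.
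\end{equation}
Write $T=T'+T''$, where
\[ T'_z:=\mu^{1/2}\Big(\sum_ks_{zk}\chi(s_{zk})\,p_{zk}q_{zk}^\top\Big)\nu^{1/2}. \]
Since $0\leq\chi\leq1$, this factorization of $T'$ also satisfies the bounds in \eqref{RC}.

\begin{claim}\label{c1}
We have $\|T''\|_\qu\leq\kappa^2n^{1/4}$.
\end{claim}
\begin{proof}
Put $\lambda_{zk}:=s_{zk}(1-\chi(s_{zk}))$. This vanishes unless $s_{zk}>n^{-1/4}$, so $0\leq\lambda_{zk}\leq n^{1/4}s_{zk}^2$. Given contractions $A_x,B_y,C_z$, define
\[ P_{zk}:=\sum_xp_{zk}(x)\sqrt{\mu(x)}A_x,\qquad Q_{zk}:=\sum_yq_{zk}(y)\sqrt{\nu(y)}B_y. \]
Then $T''(A,B,C)=\sum_{z,k}\lambda_{zk}\,P_{zk}\otimes Q_{zk}\otimes C_z$. By the Cauchy--Schwarz inequality for operators,
\[ \|T''(A,B,C)\|\leq\Big\|\sum_{z,k}\lambda_{zk}P_{zk}P_{zk}^*\Big\|^{1/2}\Big\|\sum_{z,k}\lambda_{zk}Q_{zk}^*Q_{zk}\Big\|^{1/2}. \]
Let $V$ be the block row $(\sqrt{\mu(x)}A_x)_x$, which is a contraction. The first sum equals $V(G\otimes I)V^*$, where $G=\sum\lambda_{zk}p_{zk}p_{zk}^\top$. By \eqref{svd}, its norm is at most $\kappa^2n^{1/4}$. The second sum is treated in the same way, using the block column $(\sqrt{\nu(y)}B_y)_y$.
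\end{proof}

\begin{claim}\label{c2}
If $\|w\|_2\leq1$, then $N(T'[w])\leq\delta$, where
\[ \delta:=2K_G\,n^{-1/8}+\frac{1+\kappa^2}{2L}. \]
\end{claim}
\begin{proof}
We move the cut-off from the singular values to the coefficients. Put $\tilde w(z):=w(z)\chi(|w(z)|)$. Then
\[ T'[w]=T[\tilde w]+\mu^{1/2}E\nu^{1/2},\qquad E:=\sum_{z,k}\alpha_{zk}\,p_{zk}q_{zk}^\top, \]
where $\alpha_{zk}:=w(z)s_{zk}\big(\chi(s_{zk})-\chi(|w(z)|)\big)$. As $\|\tilde w\|_\infty\leq n^{-1/8}$, inequality \eqref{Tw} gives $N(T[\tilde w])\leq2K_Gn^{-1/8}$.

By \eqref{KP} we have $|\alpha_{zk}|\leq(|w(z)|^2+s_{zk}^2)/(2L)$. Since $\sum_kp_{zk}p_{zk}^\top\leq I$ for each $z$, it follows from \eqref{svd} that
\[ \sum_{z,k}|\alpha_{zk}|\,p_{zk}p_{zk}^\top\leq\frac{1+\kappa^2}{2L}\,I. \]
The same holds with $q_{zk}$ in place of $p_{zk}$. By the Cauchy--Schwarz inequality, $\|E\|\leq(1+\kappa^2)/(2L)$, and the claim follows.
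\end{proof}

Let $a$ be an $r$-section of $T'$. Claim~\ref{c2} and Lemma~\ref{sections} ii) show that $\eps(a)\leq\delta^r$. By Lemma~\ref{sections} i) and Lemma~\ref{gamma},
\[ \|a\|_2^4\leq\kappa^{2r}\gamma(a)^2\leq\kappa^{2r}\delta^r\|a\|_2. \]
So $\|a\|_2\leq(\kappa^2\delta)^{r/3}$. Lemma~\ref{sections} iii) and Claim~\ref{c1} now yield
\[ \|T\|_\qu\leq\|T'\|_\qu+\|T''\|_\qu\leq(\kappa^2\delta)^{1/3}\sqrt n+\kappa^2n^{1/4}. \]
As $\delta=O(1/\log n)$, the theorem is proved.
\end{proof}

Part a) of the Main Theorem is Theorem~\ref{OH}. Part b) consists of Theorem~\ref{free} and Lemma~\ref{sharp}, because $m/(2m-4)\to1/2$. Part c) follows from Theorems~\ref{slices} and~\ref{log} by homogeneity.\hfill$\square$

\begin{remark}
A constant that grows exponentially with $m$ is unavoidable in Theorem~\ref{free}. Take $\mu$ uniform on $\{0,1\}^m$ and $f(x)=\mathrm{Re}\,\big((1-i)\,i^{x_1+\cdots+x_m}\big)\in\{\pm1\}$, a Bell functional of Mermin--Svetlichny type. Then $\|f\mu\|_\cl\leq2^{(1-m)/2}$, while the scalars $A^j_x=(-i)^x$ show that $\|f\mu\|_\qu\geq2^{-1/2}$.

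Two questions remain open. The first is the best exponent for free games with a fixed number $m\geq3$ of players. The second is the order of the largest three-player ratio. We conjecture that it is $n^{1/4+o(1)}$, so that the games of \cite{BV} would be essentially extremal.
\end{remark}

\end{document}
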